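\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lax}{\operatorname{lax}}
\newcommand{\oplax}{\operatorname{oplax}}
\newcommand{\lproj}{\operatorname{lproj}}
\newcommand{\rproj}{\operatorname{rproj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cen}{\operatorname{Cen}}
\newcommand{\CoInd}{\operatorname{CoInd}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\lMod}[1]{#1\text{-}\mathbf{Mod}}
\newcommand{\YD}[1]{{}^{#1}_{#1}\mathbf{YD}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
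\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Induced functors on centers without projection formulas]{Induced functors on Drinfeld centers without projection formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flake, Laugwitz, and Posur lift the right adjoint of a strong monoidal functor to Drinfeld centers when the projection formula holds. We show that an induced functor exists without the projection formula, and even without the adjunction. Every lax monoidal functor with values in a presentably monoidal category, or in a finite tensor category, induces a braided lax monoidal functor on Drinfeld centers. Among closed monoidal categories with a terminal object, we determine exactly the targets for which the construction is always possible. The construction is lax functorial, and a split form of the projection formula characterizes the right adjoints for which it respects all postcompositions. As an application, coinduction along an arbitrary morphism of Hopf algebras gives a braided lax monoidal functor on Yetter--Drinfeld modules. Counterexamples show that, in this generality, one can ask neither for a lift of the given functor nor for compatibility with composition.
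\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The Drinfeld center $\cZ(\cC)$ \cite{Maj,JS} turns a monoidal category $\cC$ into a braided one, but monoidal functors do not act on centers in any evident way. Flake, Laugwitz, and Posur found a contravariant action. Let $G\colon\cC\to\cD$ be strong monoidal with right adjoint $R$, and suppose that the \emph{projection formula} holds. This means that the canonical morphisms
\begin{equation}\label{eq:proj-intro}
\lproj_{B,X}\colon B\otimes RX\to R(GB\otimes X),\qquad
\rproj_{X,B}\colon RX\otimes B\to R(X\otimes GB)
\end{equation}
are invertible for all $B\in\cC$ and $X\in\cD$. Their main result, \cite[Theorem~B]{FLP1}, lifts $R$ to a braided lax monoidal functor $\cZ(\cD)\to\cZ(\cC)$.

The projection formula is automatic if $\cC$ is rigid. For other categories it often fails. For example, it holds for restriction of representations to a subgroup only if the index is finite, and it never holds for restriction to a proper Lie subalgebra. In this paper we remove the projection formula, together with the assumption that $R$ has an adjoint.

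Call a monoidal category \emph{presentably monoidal} if it is locally presentable and its tensor product preserves small colimits in each variable. Examples are the categories of all modules or all comodules over a bialgebra over a field, and the category of bimodules over a ring. We write $U$ for the forgetful functor of a center.

\begin{introtheorem}[See Theorem~\ref{thm:induced} and Corollaries~\ref{cor:existence} and~\ref{cor:FLP}]\label{thm:A}
Let $\cC$ be presentably monoidal or a finite multitensor category, and let $\cD$ be any monoidal category. Every lax monoidal functor $R\colon\cD\to\cC$ induces a braided lax monoidal functor
\[
\cZ(R)\colon\cZ(\cD)\longrightarrow\cZ(\cC),
\]
together with a monoidal transformation $\pi\colon U\cZ(R)\to RU$.

If $R$ is right adjoint to a strong monoidal functor and satisfies the projection formula, then $\cZ(R)$ exists with no assumption on $\cC$, the transformation $\pi$ is invertible, and $\cZ(R)$ is the functor of \cite[Theorem~B]{FLP1}.
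\end{introtheorem}

The object $RX$ need not admit a half-braiding, so we do not try to give it one. Instead, $\pi_X\colon\cZ(R)X\to RX$ is defined as the universal morphism $g\colon A\to RX$, with $A\in\cZ(\cC)$, for which the diagram
\begin{equation}\label{eq:central-intro}
\vcenter{\xymatrix@C=45pt{
A\otimes RY\ar[r]^-{g\otimes RY}\ar[d]_{c^A_{RY}}&RX\otimes RY\ar[r]^-{\lax_{X,Y}}&R(X\otimes Y)\ar[d]^{R(c^X_Y)}\\
RY\otimes A\ar[r]^-{RY\otimes g}&RY\otimes RX\ar[r]^-{\lax_{Y,X}}&R(Y\otimes X)
}}
\end{equation}
commutes for all $Y\in\cD$. We say that \emph{$\cZ(R)$ exists} if there is such a universal morphism for every $X\in\cZ(\cD)$.

This definition is modeled on Davydov's \emph{full center} of a monoid \cite[Section~4]{Dav}, which is the case where $\cD$ is the terminal category. The way we extract the monoidal structure from the universal property follows his argument. Thus the full center and the functor of \cite{FLP1} are instances of one construction. A third instance is the inverse of Schauenburg's equivalence between $\cZ(\cC)$ and the center of a category of bimodules \cite{Sch}, see Example~\ref{ex:bimodules}.

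The functors of \cite{FLP1} have since been equipped with Frobenius monoidal structures \cite{FLP2,FLP3,JY} and computed for lax centers of categories attached to quivers \cite{ZZ}. In all of these works the projection formula is assumed or follows from rigidity. The same is true of Shimizu's earlier construction for module categories \cite{Shi}. Functoriality of a different kind, in terms of cospans or bimodule categories, is developed in \cite{DKR,KZ}.

\subsection{Summary of results}

\subsubsection{Existence of induced functors}

Theorem~\ref{thm:A} is deduced from a criterion that is both necessary and sufficient. We call $\cC$ \emph{closed} if each functor $-\otimes B$ has a right adjoint.

\begin{introtheorem}[See Theorem~\ref{thm:existence}]\label{thm:B}
Let $\cC$ be a closed monoidal category with a terminal object. The following are equivalent.
\begin{enumerate}
\item $\cZ(R)$ exists for every lax monoidal functor $R$ with values in $\cC$.
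\item The functor $U\colon\cZ(\cC)\to\cC$ has a right adjoint, and every family of parallel pairs in $\cZ(\cC)$ with a common source has a joint equalizer.
\end{enumerate}
\end{introtheorem}

For a small monoidal category $\cC$, no hypothesis is needed if one accepts values in the center of the presheaf category of $\cC$, see Corollary~\ref{cor:presheaves}.

\subsubsection{Functoriality and the split projection formula}

For composable lax monoidal functors $R$ and $T$ there is a canonical monoidal transformation
\[
\gamma^{T,R}\colon\cZ(T)\cZ(R)\longrightarrow\cZ(TR),
\]
and these transformations are associative and unital (Proposition~\ref{prop:compositor}). Projection formulas reappear when one asks whether $\gamma^{T,R}$ is invertible. Let $G\dashv R$ with $G$ strong monoidal. We say that the \emph{split projection formula} holds at $X\in\cZ(\cD)$ if, for every $B\in\cC$, the morphisms $\lproj_{B,X}$ and $R(c^X_{GB})\rproj_{X,B}$ are split monomorphisms that define the same subobject of $R(GB\otimes X)$. Even when imposed at all $X$, this is strictly weaker than the projection formula.

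\begin{introtheorem}[See Theorem~\ref{thm:functoriality}]\label{thm:C}
Let $G\dashv R$ be a monoidal adjunction for which $\cZ(R)$ exists, and let $X\in\cZ(\cD)$. The following are equivalent.
\begin{enumerate}
\item The split projection formula holds at $X$.
\item $\gamma^{T,R}_X$ is invertible for every lax monoidal $T$ for which $\cZ(T)$ and $\cZ(TR)$ exist.
\item $\gamma^{T,R}_X$ is invertible for every lax monoidal functor $T\colon\cC\to\Set$.
\end{enumerate}
These conditions imply that $\pi_X$ is invertible.
\end{introtheorem}

\subsubsection{Applications to Yetter--Drinfeld modules}

Let $\varphi\colon K\to H$ be a morphism of Hopf algebras with bijective antipodes. In \cite[Section~7.2]{FLP1}, coinduction is lifted to Yetter--Drinfeld modules when $H$ is finitely generated projective over $K$. We drop this assumption. The price is that the coaction is defined only on a submodule of the coinduced module.

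\begin{introtheorem}[See Theorem~\ref{thm:Hopf} and Propositions~\ref{prop:Hopf-proj} and~\ref{prop:Hopf-inj}]\label{thm:D}
Every $\varphi$ induces a braided lax monoidal functor
\[
\cZ(\CoInd_\varphi)\colon\YD{K}\longrightarrow\YD{H}.
\]
It sends $V$ to the submodule of those $f\in\Hom_K(H,V)$ for which the map
\[
h\longmapsto S(h_{(1)})\,\varphi\big(f(h_{(2)})^{(-1)}\big)\,h_{(3)}\otimes f(h_{(2)})^{(0)}
\]
takes values in $E\otimes V$ for some finite-dimensional subspace $E\subseteq H$. Moreover:
\begin{enumerate}
\item The projection formula holds for $\CoInd_\varphi$ if and only if $\Hom_K(H,-)$ preserves direct sums. In particular, finite generation suffices, without projectivity.
\item These functors are compatible with composition of injective morphisms of Hopf algebras.
\end{enumerate}
\end{introtheorem}

\subsubsection{Limits of the results}

One would like the conclusions of \cite{FLP1} to hold unchanged for all monoidal adjunctions: a lift of $R$ itself, for arbitrary categories, compatible with composition. This is false on each count.

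\begin{introtheorem}[See Section~\ref{sec:counter}]\label{thm:E}\leavevmode
\begin{enumerate}
\item There is a monoidal adjunction $G\dashv R$ between presentably monoidal categories such that $R\one$ admits no half-braiding.
\item There is a monoidal adjunction $G\dashv R$ between small monoidal categories such that $\cZ(R)$ does not exist.
\item No extension of the functors of \cite[Theorem~B]{FLP1} to all monoidal adjunctions is compatible with composition up to isomorphism. This already fails for coinduction along homomorphisms of groups.
\end{enumerate}
\end{introtheorem}

Part (3) concerns all possible extensions, not only the one constructed here.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:induced} we define $\cZ(R)$ and establish its formal properties, and in Section~\ref{sec:existence} we decide when it exists. Section~\ref{sec:proj} treats monoidal adjunctions and the split projection formula. Section~\ref{sec:Hopf} computes the induced functors for Hopf algebras. Examples and counterexamples are collected in Section~\ref{sec:examples}.

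\section{Preliminaries}\label{sec:prelim}

All categories are locally small, and their objects form a set in a larger universe. Families of objects or morphisms need not be small. We suppress associativity and unit constraints.

\subsection{Drinfeld centers}

An object of $\cZ(\cC)$ is an object $A\in\cC$ with a \emph{half-braiding}, that is, a natural isomorphism $c^A_B\colon A\otimes B\to B\otimes A$ such that
\begin{equation}\label{eq:hb}
c^A_{B\otimes B'}=(B\otimes c^A_{B'})(c^A_B\otimes B').
\end{equation}
This forces $c^A_\one=\id$. Morphisms are the morphisms of $\cC$ that commute with the half-braidings. The tensor product is given by $c^{A\otimes A'}_B=(c^A_B\otimes A')(A\otimes c^{A'}_B)$, and the braiding is $c^A_{A'}$. We usually omit the forgetful functor $U$ from the notation.

\subsection{Lax monoidal functors}

Let $R\colon\cD\to\cC$ be lax monoidal, with structure morphisms $\lax_{X,Y}\colon RX\otimes RY\to R(X\otimes Y)$ and $\lax_0\colon\one\to R\one$. For $g\colon A\to RX$ and $h\colon B\to RY$ put
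\[
g*h=g*_Rh:=\lax_{X,Y}(g\otimes h)\colon A\otimes B\longrightarrow R(X\otimes Y).
\]
The axioms of a lax monoidal functor say that $*$ is associative, has unit $\lax_0$, and is natural:
\begin{equation}\label{eq:nat}
R(v\otimes v')\,(g*h)\,(u\otimes u')=\big(R(v)gu\big)*\big(R(v')hu'\big).
\end{equation}
If $T\colon\cC\to\cE$ is also lax monoidal, then for morphisms $g$ and $h$ with targets $TRX$ and $TRY$,
\begin{equation}\label{eq:comp}
g*_{TR}h=T(\lax^R_{X,Y})\,(g*_Th).
\end{equation}

\subsection{Monoidal adjunctions}

A \emph{monoidal adjunction} $G\dashv R$ consists of a strong monoidal functor $G\colon\cC\to\cD$ and a right adjoint $R$ with its induced lax monoidal structure \cite[Chapter~3]{AM}. Let $\eta$ be the unit, and let $\oplax_{A,B}\colon G(A\otimes B)\to GA\otimes GB$ and $\oplax_0\colon G\one\to\one$ be the structure isomorphisms of $G$. Every $h\colon B\to RY$ is of the form $R(h^\flat)\eta_B$ for a unique $h^\flat\colon GB\to Y$. The lax structure of $R$ is determined by
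\begin{equation}\label{eq:mate}
(g*h)^\flat=(g^\flat\otimes h^\flat)\oplax_{A,B},\qquad \lax_0^\flat=\oplax_0.
\end{equation}
In this notation the morphisms \eqref{eq:proj-intro} are
\[
\lproj_{B,X}=\eta_B*\id_{RX},\qquad \rproj_{X,B}=\id_{RX}*\eta_B.
\]

\section{Induced functors on centers}\label{sec:induced}

In this section $R\colon\cD\to\cC$ is a lax monoidal functor between arbitrary monoidal categories.

\subsection{Central morphisms}

\begin{definition}\label{def:central}
Let $A\in\cZ(\cC)$ and $X\in\cZ(\cD)$. A morphism $g\colon A\to RX$ in $\cC$ is \emph{central}, or \emph{$R$-central}, if
\begin{equation}\label{eq:central}
R(c^X_Y)\,(g*h)=(h*g)\,c^A_B
\end{equation}
for all $B\in\cC$, $Y\in\cD$, and $h\colon B\to RY$. We write $\Cen_R(A,X)$ for the set of central morphisms.
\end{definition}

By naturality of $c^A$, it suffices to check \eqref{eq:central} for $h=\id_{RY}$. This case is the diagram \eqref{eq:central-intro}.

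\begin{lemma}\label{lem:central}
Let $g\colon A\to RX$ be central.
\begin{enumerate}
\item If $u\colon A'\to A$ and $v\colon X\to X'$ are morphisms in the centers, then $R(v)gu$ is central.
\item The morphism $\lax_0$ is central. If $g'\colon A'\to RX'$ is central, then so is $g*g'$.
\item If $T\colon\cC\to\cE$ is lax monoidal and $f\colon W\to TA$ is $T$-central, then $T(g)f$ is $TR$-central.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h\colon B\to RY$. By \eqref{eq:nat} and the assumptions on $v$, $g$, and $u$,
\begin{align*}
R(c^{X'}_Y)\big((R(v)gu)*h\big)&=R(Y\otimes v)R(c^X_Y)(g*h)(u\otimes B)\\
&=R(Y\otimes v)(h*g)(B\otimes u)c^{A'}_B=\big(h*(R(v)gu)\big)c^{A'}_B.
\end{align*}

(2) For $\lax_0$, both sides of \eqref{eq:central} equal $h$. For the product, we move $h$ past $g'$ and then past $g$:
\begin{align*}
R(c^X_Y\otimes X')R(X\otimes c^{X'}_Y)(g*g'*h)&=R(c^X_Y\otimes X')(g*h*g')(A\otimes c^{A'}_B)\\
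&=(h*g*g')(c^A_B\otimes A')(A\otimes c^{A'}_B).
\end{align*}

(3) Let $h\colon B\to TRY$. By \eqref{eq:comp} and \eqref{eq:nat}, we have $(T(g)f)*_{TR}h=T(g*_R\id_{RY})(f*_Th)$, and similarly in the other order. Hence
\begin{align*}
TR(c^X_Y)\big((T(g)f)*_{TR}h\big)&=T(\id_{RY}*_Rg)\,T(c^A_{RY})\,(f*_Th)\\
&=T(\id_{RY}*_Rg)\,(h*_Tf)\,c^W_B=\big(h*_{TR}(T(g)f)\big)c^W_B.\qedhere
\end{align*}
\end{proof}

\subsection{The induced functor}

By Lemma~\ref{lem:central}(1), $\Cen_R(-,X)$ is a presheaf on $\cZ(\cC)$.

\begin{definition}
If $\Cen_R(-,X)$ is representable, we denote a representing object by $\cZ(R)X$ and the universal central morphism by $\pi_X=\pi^R_X\colon\cZ(R)X\to RX$. We say that \emph{$\cZ(R)$ exists} if this is the case for all $X\in\cZ(\cD)$.
\end{definition}

Thus every central morphism $A\to RX$ factors through $\pi_X$ by a unique morphism of $\cZ(\cC)$. In particular, two morphisms $A\to\cZ(R)X$ in $\cZ(\cC)$ are equal if they become equal after composition with $\pi_X$.

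\begin{theorem}\label{thm:induced}
Suppose that $\cZ(R)$ exists. Then $\cZ(R)$ has a unique structure of a lax monoidal functor $\cZ(\cD)\to\cZ(\cC)$ for which $\pi\colon U\cZ(R)\to RU$ is a monoidal transformation. This functor is braided.

Moreover, let $F\colon\cZ(\cD)\to\cZ(\cC)$ be lax monoidal and let $\theta\colon UF\to RU$ be a monoidal transformation with central components. Then $\theta$ factors through $\pi$ by a unique monoidal transformation $F\to\cZ(R)$.
\end{theorem}

\begin{proof}
Write $Z=\cZ(R)$. The transformation $\pi$ is natural and monoidal precisely if
\begin{equation}\label{eq:structure}
\pi_{X'}Z(v)=R(v)\pi_X,\qquad \pi_{X\otimes Y}\lax^Z_{X,Y}=\pi_X*\pi_Y,\qquad \pi_\one\lax^Z_0=\lax_0
\end{equation}
for all objects $X,Y$ and morphisms $v\colon X\to X'$ of $\cZ(\cD)$. The right-hand sides are central by Lemma~\ref{lem:central}. So these equations define unique morphisms $Z(v)$, $\lax^Z_{X,Y}$, and $\lax^Z_0$ in $\cZ(\cC)$.

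Each axiom can be checked after composition with $\pi$. Functoriality of $Z$ reduces to that of $R$, and naturality of $\lax^Z$ reduces to \eqref{eq:nat}. The two sides of the associativity axiom become $(\pi_X*\pi_Y)*\pi_W$ and $\pi_X*(\pi_Y*\pi_W)$. The unit axioms become $\lax_0*\pi_X=\pi_X=\pi_X*\lax_0$. For the braiding, apply \eqref{eq:central} to $g=\pi_X$ and $h=\pi_Y$:
\[
\pi_{Y\otimes X}Z(c^X_Y)\lax^Z_{X,Y}=R(c^X_Y)(\pi_X*\pi_Y)=(\pi_Y*\pi_X)c^{ZX}_{ZY}=\pi_{Y\otimes X}\lax^Z_{Y,X}c^{ZX}_{ZY}.
\]

Finally, write $\theta_X=\pi_X\bar\theta_X$ with $\bar\theta_X$ in $\cZ(\cC)$. After composition with $\pi$, the equations saying that $\bar\theta$ is natural and monoidal turn into the same equations for $\theta$, by \eqref{eq:structure}.
\end{proof}

In particular, $\cZ(R)$ sends commutative monoids in $\cZ(\cD)$ to commutative monoids in $\cZ(\cC)$.

\subsection{Composition}

\begin{proposition}\label{prop:compositor}
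We have $\cZ(\id_\cC)=\id_{\cZ(\cC)}$. If $T\colon\cC\to\cE$ is lax monoidal and $\cZ(R)$, $\cZ(T)$, and $\cZ(TR)$ exist, then there is a unique monoidal transformation $\gamma^{T,R}\colon\cZ(T)\cZ(R)\to\cZ(TR)$ with
\[
\pi^{TR}_X\,\gamma^{T,R}_X=T(\pi^R_X)\,\pi^T_{\cZ(R)X}.
\]
It is the identity if $T$ or $R$ is an identity functor. For a third lax monoidal functor $Q$, the two resulting transformations $\cZ(Q)\cZ(T)\cZ(R)\to\cZ(QTR)$ agree whenever they are defined.
\end{proposition}

\begin{proof}
The $\id_\cC$-central morphisms are the morphisms of $\cZ(\cC)$, so we may take $\pi=\id$ in this case. The right-hand side of the displayed equation is a monoidal transformation, and its components are $TR$-central by Lemma~\ref{lem:central}(3). So Theorem~\ref{thm:induced} provides $\gamma^{T,R}$. The remaining claims follow by composing with $\pi$. For the last one, both composites become $QT(\pi^R)\,Q(\pi^T)\,\pi^Q$.
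\end{proof}

By construction, the map that $\gamma^{T,R}_X$ induces on represented presheaves is
\begin{equation}\label{eq:gamma}
\Cen_T(W,\cZ(R)X)\longrightarrow\Cen_{TR}(W,X),\qquad f\longmapsto T(\pi^R_X)f.
\end{equation}
So $\gamma^{T,R}_X$ is invertible if and only if \eqref{eq:gamma} is bijective for all $W\in\cZ(\cE)$.

\section{Existence of induced functors}\label{sec:existence}

\subsection{A characterization theorem}

The \emph{joint equalizer} of a family of parallel pairs $p_j,q_j\colon W\to W_j$ is the universal morphism $e$ with target $W$ such that $p_je=q_je$ for all $j$.

To produce test functors, we use the following commutative monoid. For an index set $J$, let
\[
\mathsf P_J=\{1,x,0\}\sqcup\{y_j,n_j\mid j\in J\}.
\]
The element $1$ is the unit, $xy_j=y_jx=n_j$, and all other products of two elements different from $1$ are $0$. Every product of three elements different from $1$ is $0$, so the multiplication is associative. We regard $\mathsf P_J$ as a discrete monoidal category. It coincides with its own center.

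\begin{lemma}\label{lem:realize}
Suppose that $\cC$ has a terminal object $\top$. Let $M\in\cC$, and let $u_j\colon M\otimes B_j\to N_j$ and $v_j\colon B_j\otimes M\to N_j$ be morphisms indexed by $j\in J$. There is a lax monoidal functor $R\colon\mathsf P_J\to\cC$ with $Rx=M$ such that a morphism $g\colon A\to Rx$ is central if and only if
\[
u_j\,(g\otimes B_j)=v_j\,(B_j\otimes g)\,c^A_{B_j}\qquad\text{for all }j\in J.
\]
\end{lemma}

\begin{proof}
Put $R1=\one$, $Rx=M$, $Ry_j=B_j$, $Rn_j=N_j$, and $R0=\top$. Let $\lax_0$, $\lax_{1,m}$, and $\lax_{m,1}$ be identities, and put $\lax_{x,y_j}=u_j$ and $\lax_{y_j,x}=v_j$. The remaining structure morphisms have target $\top$. The associativity axiom is trivial if one of the three elements is $1$, and otherwise it compares two morphisms to $\top$.

For $Y=y_j$, the diagram \eqref{eq:central-intro} is the stated equation. For $Y=1$ it commutes trivially, and for all other $Y$ it ends in $\top$.
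\end{proof}

\begin{theorem}\label{thm:existence}
Consider the following conditions on a monoidal category $\cC$.
\begin{enumerate}
\item $\cZ(R)$ exists for every monoidal category $\cD$ and every lax monoidal $R\colon\cD\to\cC$.
\item The functor $U\colon\cZ(\cC)\to\cC$ has a right adjoint, and $\cZ(\cC)$ has joint equalizers of arbitrary families of parallel pairs with a common source.
\end{enumerate}
If $\cC$ is closed, then (2) implies (1). If $\cC$ has a terminal object, then (1) implies (2).
\end{theorem}

\begin{proof}
Suppose that $\cC$ is closed and that (2) holds. Write $[B,-]$ for the right adjoint of $-\otimes B$ and $I$ for the right adjoint of $U$. Fix $X\in\cZ(\cD)$. For each $Y\in\cD$, the two paths in \eqref{eq:central-intro} define two maps
\[
\Hom_\cC(UA,RX)\rightrightarrows\Hom_\cC\big(UA\otimes RY,R(Y\otimes X)\big).
\]
Both are natural in $A\in\cZ(\cC)$. For the path through $c^A_{RY}$ this holds because morphisms in $\cZ(\cC)$ commute with half-braidings. The source is represented by $I(RX)$ and the target by $I[RY,R(Y\otimes X)]$. By the Yoneda lemma, the two maps come from a parallel pair
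\[
I(RX)\rightrightarrows I[RY,R(Y\otimes X)]
\]
in $\cZ(\cC)$. The joint equalizer of these pairs, as $Y$ varies, represents $\Cen_R(-,X)$.

Now suppose that $\cC$ has a terminal object and that (1) holds. Lemma~\ref{lem:realize} with $J=\emptyset$ shows that $\Hom_\cC(U-,M)$ is representable for every $M\in\cC$. Hence $U$ has a right adjoint.

Let $p_j,q_j\colon W\to W_j$ be parallel pairs in $\cZ(\cC)$. Apply Lemma~\ref{lem:realize} to $M=UW$ and the family consisting of
\begin{itemize}
\item the pair $c^W_B\colon M\otimes B\to B\otimes M$ and $\id\colon B\otimes M\to B\otimes M$, for each $B\in\cC$;
\item the pair $p_j\colon M\otimes\one\to UW_j$ and $q_j\colon\one\otimes M\to UW_j$, for each $j$.
\end{itemize}
A morphism $g\colon A\to M$ is then central if and only if it is a morphism $A\to W$ in $\cZ(\cC)$ with $p_jg=q_jg$ for all $j$. So $\cZ(R)x$ is the required joint equalizer.
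\end{proof}

\subsection{Presentable and finite categories}

The next two lemmas are standard in spirit. Compare the description of the center as a limit in \cite{Str} and the construction of cofree central objects in \cite{Abd}. We include proofs for completeness.

\begin{lemma}\label{lem:dense}
Let $\cC$ be presentably monoidal, and let $\cC_0$ be an essentially small dense full monoidal subcategory. Every natural isomorphism $A\otimes B\to B\otimes A$, defined for $B\in\cC_0$ and satisfying \eqref{eq:hb} on $\cC_0$, extends uniquely to a half-braiding. A morphism commutes with half-braidings if it does so on $\cC_0$.
\end{lemma}

\begin{proof}
Every object of $\cC$ is the canonical colimit of the objects of $\cC_0$ over it. So natural transformations between cocontinuous functors on $\cC$ correspond bijectively to natural transformations between their restrictions to $\cC_0$. This gives the extension, and it is invertible. The remaining claims are equalities of natural transformations between functors that are cocontinuous in each variable. They can be checked on $\cC_0$, one variable at a time.
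\end{proof}

\begin{lemma}\label{lem:presentable}
If $\cC$ is presentably monoidal, then $\cZ(\cC)$ is locally presentable and $U$ preserves small colimits.
\end{lemma}

\begin{proof}
The functor $U$ creates small colimits, because $-\otimes B$ and $B\otimes-$ preserve them. A cocomplete accessible category is locally presentable, so it remains to prove accessibility.

Choose a small dense full subcategory of $\cC$, add $\one$, and close it under tensor products. This gives a small $\cC_0$ as in Lemma~\ref{lem:dense}. Consider the category of objects $A\in\cC$ equipped with morphisms $a_B\colon A\otimes B\to B\otimes A$ and $a'_B\colon B\otimes A\to A\otimes B$ for all $B\in\cC_0$. It is the inserter of two accessible functors from $\cC$ to a small power of $\cC$. Hence it is accessible, and so is its forgetful functor to $\cC$ \cite[Theorem~2.72]{AR}.

By Lemma~\ref{lem:dense}, $\cZ(\cC)$ is the full subcategory where $a$ is natural on $\cC_0$, satisfies \eqref{eq:hb} on $\cC_0$, and is inverse to $a'$. These conditions form a small set of equations between natural transformations of accessible functors. Such an equifier is accessible \cite[Lemma~2.76]{AR}.
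\end{proof}

\begin{corollary}\label{cor:existence}
Let $\cC$ be presentably monoidal, or a finite multitensor category over an algebraically closed field. Then $\cZ(R)$ exists for every lax monoidal functor $R\colon\cD\to\cC$.
\end{corollary}

\begin{proof}
We verify that $\cC$ is closed and satisfies Theorem~\ref{thm:existence}(2).

A cocontinuous functor between locally presentable categories has a right adjoint. In the first case this applies to $-\otimes B$ and, by Lemma~\ref{lem:presentable}, to $U$. Locally presentable categories are complete and well-powered \cite[Chapter~1]{AR}. So the equalizers of any family of pairs with source $W$ form a small set of subobjects of $W$, and their intersection is the joint equalizer.

In the second case $\cC$ is rigid, hence closed. The category $\cZ(\cC)$ is a finite abelian category \cite[Section~7.13]{EGNO}, so the exact functor $U$ has a right adjoint. Arbitrary intersections of subobjects exist because objects have finite length.
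\end{proof}

\begin{remark}
Passing to opposite categories gives the oplax version. Every oplax monoidal functor with values in a finite multitensor category, or in the opposite of a presentably monoidal category, induces a braided oplax monoidal functor on centers.
\end{remark}

\section{The projection formula}\label{sec:proj}

Throughout this section $G\dashv R$ is a monoidal adjunction with $G\colon\cC\to\cD$, and $X\in\cZ(\cD)$. For $B\in\cC$ we consider the morphisms
\[
RX\otimes B\xrightarrow{\ r_B\ }R(GB\otimes X)\xleftarrow{\ l_B\ }B\otimes RX,\qquad
r_B:=R(c^X_{GB})\rproj_{X,B},\quad l_B:=\lproj_{B,X}.
\]
They are natural in $B$.

\subsection{Central morphisms for a monoidal adjunction}

\begin{lemma}\label{lem:adjoint}
Let $g\colon A\to RX$ and $a\colon A\otimes B\to B\otimes A$ be morphisms in $\cC$. The following are equivalent.
\begin{enumerate}
\item $R(c^X_Y)(g*h)=(h*g)\,a$ for all $Y\in\cD$ and all $h\colon B\to RY$.
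\item $r_B\,(g\otimes B)=l_B\,(B\otimes g)\,a$.
\item $c^X_{GB}\,(g^\flat\otimes GB)\oplax_{A,B}=(GB\otimes g^\flat)\oplax_{B,A}G(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (2) is the case $h=\eta_B$ of (1). A general $h$ equals $R(h^\flat)\eta_B$. Composing (2) with $R(h^\flat\otimes X)$ and using naturality of $c^X$ gives (1) for this $h$. By \eqref{eq:mate}, condition (3) is the transpose of (2).
\end{proof}

For $A\in\cZ(\cC)$, condition (3) with $a=c^A_B$ says that $g^\flat\colon GA\to X$ is a morphism in the centralizer $\cZ(\cD^G)$ of \cite[Section~4.1]{FLP1}. So $\cZ(R)X$, when it exists, is the value at $X$ of the partially defined right adjoint of the canonical functor $\cZ(\cC)\to\cZ(\cD^G)$.

\subsection{When does the induced functor lift the right adjoint?}

\begin{proposition}\label{prop:lift}
Suppose that $l_B$ and $r_B$ are monomorphisms for all $B\in\cC$. The following are equivalent.
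\begin{enumerate}
\item $\cZ(R)X$ exists and $\pi_X$ is invertible.
\item Some central morphism $g\colon A\to RX$ is a split epimorphism in $\cC$.
\item For each $B$ there is an isomorphism $m_B\colon RX\otimes B\to B\otimes RX$ with $l_Bm_B=r_B$.
\end{enumerate}
In this case $m$ is a half-braiding, and one can take $\cZ(R)X=(RX,m)$ and $\pi_X=\id$.
\end{proposition}

\begin{proof}
Clearly (1) implies (2). If $s$ is a section of a central morphism $g$, then Lemma~\ref{lem:adjoint} gives
\[
r_B=l_B\,(B\otimes g)\,c^A_B\,(s\otimes B),\qquad l_B=r_B\,(g\otimes B)\,(c^A_B)^{-1}(B\otimes s).
\]
Two monomorphisms that factor through each other differ by an isomorphism. This proves (3).

Assume (3). The family $m$ is natural, because $l$ and $r$ are natural and $l$ is monic. Put $e=\id_{RX}$. By Lemma~\ref{lem:adjoint}, we have $R(c^X_Y)(e*h)=(h*e)m_B$ for all $h\colon B\to RY$. Take $h=\eta_B*\eta_{B'}$. We can apply this rule once to $h$, or use \eqref{eq:hb} for $c^X$ and apply it to the two factors of $h$ in turn. Comparing the results gives
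\[
(h*e)\,m_{B\otimes B'}=R(c^X_{GB\otimes GB'})(e*h)=(h*e)\,(B\otimes m_{B'})(m_B\otimes B').
\]
By \eqref{eq:mate}, $h*e=R(\oplax_{B,B'}\otimes X)\,l_{B\otimes B'}$, which is a monomorphism. So $m$ is a half-braiding.

By Lemma~\ref{lem:adjoint}, a morphism $g\colon A\to RX$ is central if and only if
\[
l_B\,m_B\,(g\otimes B)=l_B\,(B\otimes g)\,c^A_B\qquad\text{for all }B.
\]
Since $l_B$ is monic, this says that $g$ is a morphism $A\to(RX,m)$ in $\cZ(\cC)$. This proves (1) and the last assertion.
\end{proof}

\begin{corollary}\label{cor:FLP}
If the projection formula holds for $R$, then $\cZ(R)$ exists and is the functor of \cite[Theorem~B]{FLP1}.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:lift} applies with $m_B=\lproj_{B,X}^{-1}R(c^X_{GB})\rproj_{X,B}$, which is the half-braiding used there. As $\pi=\id$, equations \eqref{eq:structure} show that $\cZ(R)$ acts on morphisms as $R$ does and has the lax structure of $R$.
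\end{proof}

\subsection{When is the induced functor compatible with composition?}

\begin{definition}
The \emph{split projection formula holds at $X$} if, for all $B\in\cC$, the morphisms $l_B$ and $r_B$ are split monomorphisms and $r_B=l_Bm_B$ for an isomorphism $m_B$.
\end{definition}

By Proposition~\ref{prop:lift}, this implies that $\cZ(R)X$ exists and $\pi_X$ is invertible. The cartesian monoidal category $\Set$ is presentably monoidal, so $\cZ(T)$ and $\cZ(TR)$ exist in part (3) of the next theorem.

\begin{theorem}\label{thm:functoriality}
Suppose that $\cZ(R)$ exists. The following are equivalent.
\begin{enumerate}
\item The split projection formula holds at $X$.
\item $\gamma^{T,R}_X$ is invertible for every lax monoidal functor $T\colon\cC\to\cE$ for which $\cZ(T)$ and $\cZ(TR)$ exist.
\item $\gamma^{T,R}_X$ is invertible for every lax monoidal functor $T\colon\cC\to\Set$.
\end{enumerate}
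\end{theorem}

\begin{proof}
Assume (1), and take $\cZ(R)X=(RX,m)$ and $\pi_X=\id$. By \eqref{eq:gamma}, we have to show that every $TR$-central $f\colon W\to TRX$ is $T$-central. Let $B\in\cC$ and $h\colon V\to TB$. Apply $TR$-centrality of $f$ to the morphism $T(\eta_B)h\colon V\to TRGB$. By \eqref{eq:comp} and \eqref{eq:nat}, the result is
\[
T(r_B)\,(f*_Th)=T(l_B)\,(h*_Tf)\,c^W_V.
\]
Now $r_B=l_Bm_B$, and $T(l_B)$ is monic because $l_B$ is a split monomorphism. Therefore $T(m_B)(f*_Th)=(h*_Tf)c^W_V$. This proves (2), and (2) implies (3).

Assume (3). Fix $B\in\cC$ and put $M=RX$. We construct a functor $T$ that forces $l_B$ and $r_B$ to split.

\emph{Step 1: the functor $T$.}
Let $\mathsf P=\{1,x,y,n,0\}$ be the monoid $\mathsf P_J$ for a singleton $J$. Define $T=\coprod_{d\in\mathsf P}T_d$, where $T_0$ is constant with value a point and
\begin{gather*}
T_1(P)=\Hom(\one,P),\qquad T_x(P)=\Hom(M,P),\qquad T_y(P)=\Hom(B,P),\\
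T_n(P)=\big(\Hom(M\otimes B,P)\sqcup\Hom(B\otimes M,P)\big)/{\sim}.
\end{gather*}
The equivalence relation is generated by $fr_B\sim fl_B$ for all $f\colon R(GB\otimes X)\to P$.

Define products $T_d(P)\times T_{d'}(P')\to T_{dd'}(P\otimes P')$ as follows.
\begin{itemize}
\item For $u\in T_1(P)$ and $t\in T(P')$, put $u\cdot t=T(u\otimes P')(t)$ and $t\cdot u=T(P'\otimes u)(t)$. The two rules agree when both factors have degree $1$.
\item For $s\in T_x(P)$ and $t\in T_y(P')$, put $s\cdot t=[s\otimes t]$ and $t\cdot s=[t\otimes s]$. These are represented in the first and in the second summand, respectively.
\item All remaining products lie in $T_0$.
\end{itemize}
These products are natural and have unit $\id_\one\in T_1(\one)$. Associativity follows from naturality if one of the three factors has degree $1$. Otherwise both bracketings lie in $T_0$. So $T$ is lax monoidal.

\emph{Step 2: a central element.}
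We view elements as maps from the unit object of $\cZ(\Set)$, and claim that $s=\id_M\in T_x(RX)$ is $TR$-central. This means that
\begin{equation}\label{eq:s-central}
T\big(R(c^X_Y)\lax_{X,Y}\big)(s\cdot t)=T(\lax_{Y,X})(t\cdot s)\qquad\text{for all }Y\in\cD,\ t\in T(RY).
\end{equation}
If $t$ has degree $x$, $n$, or $0$, both sides lie in $T_0$. If $t$ has degree $1$, then $t=R(t')\lax_0$ with $t'=t^\flat\oplax_0^{-1}\colon\one\to Y$. By naturality of $c^X$, both sides equal $R(t'\otimes X)\in T_x(R(Y\otimes X))$. If $t$ has degree $y$, then $t=R(t^\flat)\eta_B$. The two sides are then $[R(t^\flat\otimes X)r_B]$ and $[R(t^\flat\otimes X)l_B]$, which are equal by the definition of $T_n$. This proves \eqref{eq:s-central}.

\emph{Step 3: the splittings.}
Put $Z=\cZ(R)X$. Since \eqref{eq:gamma} is surjective, there is a $T$-central element $s'\in T(Z)$ with $T(\pi_X)(s')=s$. It has degree $x$, so it is a morphism $s'\colon M\to Z$ with $\pi_Xs'=\id_M$. Centrality of $s'$, tested on $\id_B\in T_y(B)$, reads
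\[
[c^Z_B(s'\otimes B)]=[B\otimes s']\qquad\text{in }T_n(B\otimes Z).
\]
The two representatives lie in different summands, so each of them occurs in a generating relation. Hence $c^Z_B(s'\otimes B)=fr_B$ and $B\otimes s'=f'l_B$ for some morphisms $f$ and $f'$. It follows that $(\pi_X\otimes B)(c^Z_B)^{-1}f$ is a retraction of $r_B$ and that $(B\otimes\pi_X)f'$ is a retraction of $l_B$.

As $B$ was arbitrary, all $l_B$ and $r_B$ are split monomorphisms. We have also seen that $\pi_X$ is a split epimorphism. Proposition~\ref{prop:lift} now provides the isomorphisms $m_B$, which proves (1).
\end{proof}

\subsection{Arbitrary small monoidal categories}

For a small monoidal category $\cC$, the presheaf category $\widehat\cC$ is presentably monoidal under Day convolution, and the Yoneda embedding $Y_\cC\colon\cC\to\widehat\cC$ is strong monoidal \cite{Day}. By Lemma~\ref{lem:dense}, half-braidings extend from $\cC$ to $\widehat\cC$. This gives an embedding $\cZ(\cC)\hookrightarrow\cZ(\widehat\cC)$.

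\begin{corollary}\label{cor:presheaves}
Let $\cC$ be any small monoidal category. Every lax monoidal functor $R\colon\cD\to\cC$ induces a braided lax monoidal functor $\cZ(Y_\cC R)\colon\cZ(\cD)\to\cZ(\widehat\cC)$. If $R$ is the right adjoint in a monoidal adjunction and satisfies the projection formula, this functor is isomorphic to the functor of \cite[Theorem~B]{FLP1} followed by the embedding $\cZ(\cC)\hookrightarrow\cZ(\widehat\cC)$.
\end{corollary}

\begin{proof}
The first claim follows from Corollary~\ref{cor:existence} and Theorem~\ref{thm:induced}. For $A\in\cZ(\cC)$ and $W\in\cZ(\widehat\cC)$, a morphism $W\to Y_\cC A$ is $Y_\cC$-central if and only if it commutes with the half-braidings on representable presheaves. By Lemma~\ref{lem:dense}, this means that it is a morphism in $\cZ(\widehat\cC)$. So $\cZ(Y_\cC)$ is the above embedding, and Theorem~\ref{thm:functoriality} and Corollary~\ref{cor:FLP} give the second claim.
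\end{proof}

\section{Coinduction for Yetter--Drinfeld modules}\label{sec:Hopf}

Hopf algebras are taken over a field $\Bbbk$ and have bijective antipode $S$. A Yetter--Drinfeld module over $H$ is a left module and left comodule $A$ whose coaction $\delta(a)=a^{(-1)}\otimes a^{(0)}$ satisfies
\begin{equation}\label{eq:YD}
\delta(ha)=h_{(1)}a^{(-1)}S(h_{(3)})\otimes h_{(2)}a^{(0)}.
\end{equation}
We identify the category $\YD{H}$ of these with $\cZ(\lMod{H})$ by $c^A_W(a\otimes w)=a^{(-1)}w\otimes a^{(0)}$, see \cite[Section~7]{FLP1}.

Fix a morphism of Hopf algebras $\varphi\colon K\to H$. Restriction $\Res_\varphi\colon\lMod{H}\to\lMod{K}$ has the right adjoint $\CoInd_\varphi(V)=\Hom_K(H,V)$. The action is $(h'f)(h)=f(hh')$, the counit is evaluation at $1$, and the lax structure is
\begin{equation}\label{eq:convolution}
f\otimes f'\longmapsto\big(h\mapsto f(h_{(1)})\otimes f'(h_{(2)})\big).
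\end{equation}

\subsection{The rational part of a coinduced module}

We regard $V\in\YD{K}$ as an $H$-comodule by $v^{[-1]}\otimes v^{[0]}:=\varphi(v^{(-1)})\otimes v^{(0)}$. For $f\in\Hom_K(H,V)$ define a linear map $\Theta f\colon H\to H\otimes V$ by
\[
(\Theta f)(h)=S(h_{(1)})\,f(h_{(2)})^{[-1]}\,h_{(3)}\otimes f(h_{(2)})^{[0]}.
\]
This is the expression used in \cite[Section~7.2]{FLP1} when $H$ is finitely generated projective over $K$. Call $f$ \emph{rational} if the image of $\Theta f$ lies in $E\otimes V$ for a finite-dimensional subspace $E\subseteq H$. Passing to such a subspace is a familiar device for Hom spaces of comodules, see for instance \cite{CG}. The rational elements form a subspace $\Hom_K(H,V)^\rat$.

\begin{theorem}\label{thm:Hopf}
For every $\varphi$ and every $V\in\YD{K}$, we have
\[
\cZ(\CoInd_\varphi)V=\Hom_K(H,V)^\rat,
\]
and $\pi_V$ is the inclusion. The action and the lax monoidal structure are restricted from $\CoInd_\varphi$, and the coaction is determined by $f^{(-1)}\otimes f^{(0)}(h)=(\Theta f)(h)$.
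\end{theorem}

\begin{proof}
We first construct the coaction. The $K$-linearity of $f$ and \eqref{eq:YD} for $V$ give
\[
(\Theta f)(\varphi(k)h)=(1\otimes k)\,(\Theta f)(h)\qquad\text{for }k\in K.
\]
So, for rational $f$, we can write $(\Theta f)(h)=\sum_ie_i\otimes f_i(h)$ with finitely many linearly independent $e_i\in H$ and with $f_i\in\Hom_K(H,V)$. Substituting the definition of $\Theta f$ into that of $\Theta f_i$ yields
\begin{align*}
\sum_ie_i\otimes(\Theta f_i)(h)&=S(h_{(2)})f(h_{(3)})^{[-2]}h_{(4)}\otimes S(h_{(1)})f(h_{(3)})^{[-1]}h_{(5)}\otimes f(h_{(3)})^{[0]}\\
&=\sum_i\Delta(e_i)\otimes f_i(h).
\end{align*}
Hence every $f_i$ is rational, and $\delta(f)=\sum_ie_i\otimes f_i$ is coassociative. It is counital because $(\varepsilon\otimes\id)\Theta f=f$.

For $z\in H$, the antipode axioms give
\begin{align*}
(\Theta(zf))(h)&=S(h_{(1)})f(h_{(2)}z)^{[-1]}h_{(3)}\otimes f(h_{(2)}z)^{[0]}\\
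&=(z_{(1)}\otimes\id)\,(\Theta f)(hz_{(2)})\,(S(z_{(3)})\otimes\id)
=\sum_iz_{(1)}e_iS(z_{(3)})\otimes(z_{(2)}f_i)(h).
\end{align*}
So $zf$ is rational and \eqref{eq:YD} holds. Thus $\Hom_K(H,V)^\rat$ is a Yetter--Drinfeld module over $H$.

Now let $A\in\YD{H}$, let $g\colon A\to\Hom_K(H,V)$ be $H$-linear, and put $p=g^\flat$. Then $g(a)(h)=p(ha)$. By Lemma~\ref{lem:adjoint}(3), $g$ is central if and only if
\[
p(a)^{[-1]}w\otimes p(a)^{[0]}=a^{(-1)}w\otimes p(a^{(0)})
\]
for all $a\in A$ and all elements $w$ of $H$-modules. Taking $w=1\in H$, we see that
\begin{equation}\label{eq:colinear}
g\text{ is central}\iff g^\flat\colon A\to V\text{ is $H$-colinear}.
\end{equation}
Evaluation at $1$ is $H$-colinear on $\Hom_K(H,V)^\rat$, because $(\Theta f)(1)=f(1)^{[-1]}\otimes f(1)^{[0]}$. So the inclusion is central.

Conversely, suppose that $p$ is $H$-colinear. By \eqref{eq:YD} for $A$,
\begin{equation}\label{eq:theta-g}
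(\Theta g(a))(h)=S(h_{(1)})(h_{(2)}a)^{(-1)}h_{(3)}\otimes p\big((h_{(2)}a)^{(0)}\big)=a^{(-1)}\otimes g(a^{(0)})(h).
\end{equation}
Hence $g$ takes values in $\Hom_K(H,V)^\rat$ and is colinear. This factorization of $g$ is unique, so the inclusion is the universal central morphism. The claim about the lax structure follows from \eqref{eq:structure}.
\end{proof}

\subsection{The projection formula and composition}

\begin{proposition}\label{prop:Hopf-proj}
The projection formula holds for $\CoInd_\varphi$ if and only if $\Hom_K(H,-)$ preserves direct sums. This is the case if $H$ is finitely generated over $K$. If $H$ is projective or countably generated over $K$, finite generation is also necessary.
\end{proposition}

\begin{proof}
Let $W$ be an $H$-module and $V$ a $K$-module. Write $W_0$ for the space $W$ with the trivial action of $K$. As in \cite[Section~7.2]{FLP1}, we compare $\lproj_{W,V}$ with the canonical map
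\[
\alpha\colon W\otimes\Hom_K(H,V)\longrightarrow\Hom_K(H,W_0\otimes V).
\]
It is the composite of $\alpha$ with
\[
\Hom_K(H,W_0\otimes V)\longrightarrow\Hom_K(H,W\otimes V),\qquad F\longmapsto\big(h\mapsto(h_{(1)}\otimes1)F(h_{(2)})\big).
\]
The latter map is always bijective, with inverse $F\mapsto(h\mapsto(S(h_{(1)})\otimes1)F(h_{(2)}))$. The same argument applies to $\rproj_{V,W}$, using the mutually inverse maps that send $F$ to $h\mapsto(1\otimes h_{(2)})F(h_{(1)})$ and to $h\mapsto(1\otimes S^{-1}(h_{(2)}))F(h_{(1)})$.

After choosing a basis $J$ of $W$, the map $\alpha$ becomes $\Hom_K(H,V)^{(J)}\to\Hom_K(H,V^{(J)})$. There are $H$-modules of every dimension. So the projection formula holds if and only if $\Hom_K(H,-)$ preserves all sums of the form $V^{(J)}$. A general family $(V_j)$ is a retract of the constant family with value $\bigoplus_jV_j$. This proves the equivalence.

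Finite generation is clearly sufficient. Suppose that $\Hom_K(H,-)$ preserves direct sums. If $H$ is projective, a split embedding into a free module lands in a finite subsum, so $H$ is finitely generated. If $H$ is the union of a chain of finitely generated submodules $H_1\subseteq H_2\subseteq\cdots$, then the map $H\to\bigoplus_nH/H_n$ lands in a finite subsum, so $H=H_n$ for some $n$.
\end{proof}

We do not know whether finite generation is necessary for every morphism of Hopf algebras.

\begin{proposition}\label{prop:Hopf-inj}
Let $\psi\colon L\to K$ and $\varphi\colon K\to H$ be morphisms of Hopf algebras. The transformation
\[
\gamma\colon\cZ(\CoInd_\varphi)\,\cZ(\CoInd_\psi)\longrightarrow\cZ(\CoInd_\varphi\CoInd_\psi)\cong\cZ(\CoInd_{\varphi\psi})
\]
is invertible if $\varphi$ is injective, and also if $K$ is finitely generated over $L$.
\end{proposition}

\begin{proof}
The second case follows from Proposition~\ref{prop:Hopf-proj} and Theorem~\ref{thm:functoriality}. Assume that $\varphi$ is injective, and let $A\in\YD{H}$ and $V\in\YD{L}$. By \eqref{eq:colinear}, the map \eqref{eq:gamma} can be described as follows. It sends a $K$-linear and $H$-colinear map $q\colon A\to\Hom_L(K,V)^\rat$ to the $L$-linear and $H$-colinear map $p\colon A\to V$ given by $p(a)=q(a)(1)$. It is injective, since
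\[
q(a)(k)=p(\varphi(k)a).
\]

Conversely, given $p$, this formula defines a $K$-linear map $q\colon A\to\Hom_L(K,V)$. Let $\Theta$ be the operator associated with $\psi$. The computation \eqref{eq:theta-g}, with $h=\varphi(k)$, gives
\[
(\varphi\otimes\id)\big((\Theta q(a))(k)\big)=a^{(-1)}\otimes q(a^{(0)})(k).
\]
For fixed $a$, the right-hand side lies in $E\otimes V$ for a finite-dimensional $E\subseteq H$ that does not depend on $k$. Since $\varphi$ is injective, $\varphi^{-1}(E)$ is finite-dimensional. So $q(a)$ is rational, and the last equation says that $q$ is $H$-colinear. Hence \eqref{eq:gamma} is surjective.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

\subsection{Examples}

\begin{example}[Full centers]
A lax monoidal functor from the terminal category to $\cC$ is a monoid $M$ in $\cC$. In this case \eqref{eq:central-intro} is the diagram by which Davydov defines the full center of $M$, and Theorem~\ref{thm:induced} becomes \cite[Proposition~4.1]{Dav}.
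\end{example}

\begin{example}[Bimodules]\label{ex:bimodules}
Suppose that $\cC$ has reflexive coequalizers that $\otimes$ preserves in each variable. Let $M$ be a monoid in $\cC$ and let $\cD$ be the monoidal category of $M$-bimodules. The forgetful functor $R\colon\cD\to\cC$ is lax monoidal via the quotient maps $X\otimes Y\to X\otimes_MY$.

Schauenburg's functor $\Phi\colon\cZ(\cC)\to\cZ(\cD)$ \cite{Sch} sends $A$ to $A\otimes M$, on which $M$ acts from the left through $(c^A_M)^{-1}$. Under the identifications $\Phi A\otimes_MY\cong A\otimes Y$ and $Y\otimes_M\Phi A\cong Y\otimes A$, the half-braiding of $\Phi A$ is $c^A_Y$.

Right $M$-linear maps $f\colon\Phi A\to X$ correspond to morphisms $g\colon A\to RX$. Left linearity of $f$ is \eqref{eq:central-intro} for $Y=M$. When it holds, $f\otimes_MY$ and $Y\otimes_Mf$ are identified with $g*\id_{RY}$ and $\id_{RY}*g$. Therefore $\Hom_{\cZ(\cD)}(\Phi A,X)\cong\Cen_R(A,X)$. So $\cZ(R)$ is the right adjoint of $\Phi$, and it is the inverse of $\Phi$ whenever $\Phi$ is an equivalence.
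\end{example}

\begin{example}[The split projection formula is weaker]
Let $G\colon\Vect\to\Vect^{\mathbb N}$ be the diagonal functor, so that $RX=\prod_nX_n$. The map
\[
l_B\colon B\otimes\prod_nX_n\longrightarrow\prod_n(B\otimes X_n)
\]
is injective, hence split. Since $GB$ is a direct sum of copies of $\one$, every half-braiding $c^X_{GB}$ is the flip. So the split projection formula holds at all central $X$, with $m_B$ the flip. The projection formula fails, since $l_B$ is not surjective for $X=\one$ and infinite-dimensional $B$.
\end{example}

\begin{example}[Duals of Hopf algebras]
Take $K=V=\Bbbk$ in Theorem~\ref{thm:Hopf}. For any Hopf algebra $H$, consider the functionals $f\in H^*$ for which $h\mapsto f(h_{(2)})S(h_{(1)})h_{(3)}$ has finite rank. They form a subalgebra of $H^*$ that is a commutative monoid in $\YD{H}$. It is all of $H^*$ if $H$ is finite-dimensional or cocommutative.
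\end{example}

\begin{example}[Subgroups of any index]
Let $\Lambda$ be a subgroup of a group $\Gamma$, and let $V=\bigoplus_{\lambda\in\Lambda}V_\lambda$ be a Yetter--Drinfeld module over $\Bbbk\Lambda$. Put $V_\sigma=0$ for $\sigma\notin\Lambda$. A $\Lambda$-equivariant function $f\colon\Gamma\to V$ is rational if and only if the set $\{h^{-1}\lambda h\mid f(h)_\lambda\neq0\}$ is finite. Hence
\[
\cZ(\CoInd)V=\bigoplus_{\sigma\in\Gamma}\big\{f\in\Hom_{\Bbbk\Lambda}(\Bbbk\Gamma,V)\ \big|\ f(h)\in V_{h\sigma h^{-1}}\text{ for all }h\in\Gamma\big\}.
\]
By Proposition~\ref{prop:Hopf-proj}, the projection formula holds if and only if $[\Gamma:\Lambda]$ is finite.

On the other hand, $\pi$ is invertible if and only if $[\Gamma:\Lambda]$ is finite or $\bigcup_hh^{-1}\Lambda h$ is finite. In either of these cases every $f$ is rational. If both are infinite, we can choose inductively $h_n\in\Gamma$ and $\lambda_n\in\Lambda$ such that the cosets $\Lambda h_n$ are distinct and the elements $h_n^{-1}\lambda_nh_n$ are distinct. Let $V=\Bbbk\Lambda$, with the conjugation action and $V_\lambda=\Bbbk\lambda$. An equivariant function with $f(h_n)=\lambda_n$ for all $n$ is then not rational.
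\end{example}

\subsection{Counterexamples}\label{sec:counter}

We now prove the three parts of Theorem~\ref{thm:E}.

\begin{proposition}
There is a monoidal adjunction $G\dashv R$ between presentably monoidal categories such that $R\one$ admits no half-braiding.
\end{proposition}

\begin{proof}
Let $\mathsf M=\{1,a,b\}$ be the monoid in which $uv=u$ for all $u,v\in\{a,b\}$. Let $\cC$ be the category of $\mathsf M$-graded vector spaces, with simple objects $\Bbbk_1$, $\Bbbk_a$, $\Bbbk_b$, and let $G\colon\cC\to\Vect$ forget the grading. Then $R\one=\Bbbk_1\oplus\Bbbk_a\oplus\Bbbk_b$. The objects
\[
R\one\otimes\Bbbk_a\cong\Bbbk_a^{\oplus2}\oplus\Bbbk_b\qquad\text{and}\qquad\Bbbk_a\otimes R\one\cong\Bbbk_a^{\oplus3}
\]
are not isomorphic.
\end{proof}

Theorem~\ref{thm:A} applies to this adjunction, although no functor between the centers lifts $R$.

\begin{proposition}
There is a monoidal adjunction $G\dashv R$ between small monoidal categories such that $\cZ(R)\one$ does not exist.
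\end{proposition}

\begin{proof}
Let $\mathsf F$ be the free monoid on $a$ and $b$, and let $\mathsf M=\mathbb N\times\mathsf F$. The subsets of $\mathsf M$ form a monoid under elementwise multiplication. Let $\cC$ be the submonoid generated by the finite subsets and by $\mathsf M$ itself, ordered by inclusion. Let $\cD=\{0<1\}$ with the usual multiplication. The map $G\colon\cC\to\cD$ that sends $\emptyset$ to $0$ and all other sets to $1$ is strong monoidal. Its right adjoint is given by $R0=\emptyset$ and $R1=\mathsf M$.

All diagrams in a poset commute. So $\cZ(R)1$ would be a largest central element of the monoid $\cC$. Let $A$ be central and let $(n,w)\in A$. Since $A$ commutes with $\{(0,a)\}$ and $\{(0,b)\}$, the word $wa$ begins with $a$ and the word $wb$ begins with $b$. Hence $w$ is empty, and $A\subseteq\mathbb N\times\{1\}$. A nonempty product with a factor $\mathsf M$ is not contained in $\mathbb N\times\{1\}$, so $A$ is finite. Conversely, all finite subsets of $\mathbb N\times\{1\}$ are central. There is no largest one among them.
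\end{proof}

\begin{proposition}
It is impossible to assign a functor $F_\varphi\colon\YD{\Bbbk\Lambda}\to\YD{\Bbbk\Gamma}$ to every group homomorphism $\varphi\colon\Lambda\to\Gamma$ in such a way that
\begin{enumerate}
\item $F_{\varphi\psi}\cong F_\varphi F_\psi$ for all composable $\varphi$ and $\psi$, and
\item $F_\varphi$ is isomorphic to the functor of \cite[Theorem~B]{FLP1} whenever $\CoInd_\varphi$ satisfies the projection formula.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma=\langle s,t\mid s^2=1,\ sts=t^{-1}\rangle$ be the infinite dihedral group and let $\Lambda=\{1,s\}$. Let $\iota\colon\Lambda\to\Gamma$ be the inclusion, and let $p\colon\Gamma\to\Lambda$ be the retraction with $p(t)=1$. The $\Bbbk\Gamma$-module $\Bbbk\Lambda$ is cyclic, so $\CoInd_p$ satisfies the projection formula by Proposition~\ref{prop:Hopf-proj}. Conditions (1) and (2) and Corollary~\ref{cor:FLP} would give
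\[
\cZ(\CoInd_p)\,F_\iota\cong F_{p\iota}\cong\id.
\]
It therefore suffices to show that $\cZ(\CoInd_p)$ is not essentially surjective.

Let $V\in\YD{\Bbbk\Gamma}$ and $f\in\Hom_{\Bbbk\Gamma}(\Bbbk\Lambda,V)$. For $h\in\Lambda$, the vector $f(h)$ is fixed by $t$. So its support in the $\Gamma$-grading of $V$ is a finite set that is stable under conjugation by $t$. Since $t(t^ns)t^{-1}=t^{n+2}s$, the support lies in $\langle t\rangle=\ker p$. Hence $(\Theta f)(h)=1\otimes f(h)$, and by Theorem~\ref{thm:Hopf} the coaction on $\cZ(\CoInd_p)V$ is trivial. The one-dimensional Yetter--Drinfeld module over $\Bbbk\Lambda$ with trivial action and degree $s$ is thus not in the essential image.
\end{proof}

In particular, injectivity of $\varphi$ cannot be omitted from the first case of Proposition~\ref{prop:Hopf-inj}. The example also shows that $\gamma^{T,R}$ need not be invertible when $T$, rather than $R$, satisfies the projection formula.

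\end{document}
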